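\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\s}[1]{\mathscr{#1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Sub}{\mathbf{Sub}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
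\newtheorem{ex}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title{Homotopy colimits and induction of $N_\infty$ operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rubin showed that joins of transfer systems, and their images along injective homomorphisms, are realized by coproducts and inductions of discrete operads. We compute the equivariant homotopy types of the corresponding constructions on $N_\infty$ operads themselves. We give a necessary and sufficient condition for an arbitrary homotopy colimit of $N_\infty$ operads to be $N_\infty$. The fixed-point spaces of a homotopy pushout turn out to be equivalent to finite sets, which we count by M\"obius inversion.

We also remove the injectivity hypothesis. For every homomorphism of finite groups, we determine all fixed-point spaces of the induced operad, decide when it is $N_\infty$, and recover Rubin's image construction from it.
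\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The transfers and norms on an equivariant commutative monoid are governed by an $N_\infty$ operad. One would like to construct such a structure a few norms at a time, or to extend it from one group to another. Whether this requires further coherence data is a question about colimits of operads, because an action of a homotopy colimit is a coherent family of actions of its terms.

Blumberg and Hill introduced $N_\infty$ operads in \cite{BH}. By their work and \cite{BP,GW,RubComb}, these operads are classified by indexing systems, or equivalently by transfer systems \cite{BBR,RubChar}. Rubin \cite{Rub} then lifted the algebra of transfer systems to operads in $G$-sets. His Theorem A(2) says that coproducts realize joins. His Theorem B(3) says that derived induction along an \emph{injective} homomorphism $f$ realizes the image $f_L(\to)$, the transfer system generated by the pairs $(fK,fH)$ with $K\to H$.

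These theorems determine which fixed-point sets are nonempty. The associated $N_\infty$ operads are obtained by making those sets contractible, which destroys the universal property. Plain topological coproducts have too many components (cf.\ \cite[Remark 3.11]{FV}). Rubin suggests that the topological constructions behave better when the underlying multiplications are identified, and points out a possible obstruction \cite[\S4.3, \S6.4]{Rub}. He leaves induction along a noninjective homomorphism open. Since then, Stewart \cite{St} has shown that $\infty$-categorical tensor products realize joins, and Yang \cite{Y} has described $C_p$-commutative ring spectra as $E_\infty$ rings equipped with a norm. A tensor product imposes interchange between all operations. Here we determine what one obtains without imposing it.

We write $\to_{\s{O}}$ for the transfer system of an operad $\s{O}$, and $\mu_{\s{O}}$ for the M\"obius function of this partial order, viewed as a matrix indexed by the set $\Sub(G)$ of subgroups. A transfer $K\to H$ is \emph{proper} if $K\ne H$. A category is \emph{contractible} if its nerve is weakly contractible. All groups are finite.

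\begin{thmA}
Let $\s{O}_\bullet$ be a diagram of $N_\infty$ $G$-operads indexed by a small category $\cD$, let $\s{Q}$ be its homotopy colimit in $G$-operads, and let $\to$ be the join of the transfer systems $\to_{\s{O}_d}$. For $K\subset H$, let $\cD_{K,H}\subset\cD$ be the full subcategory of those $d$ such that $J\to_{\s{O}_d}H$ for some $K\subset J\subsetneq H$.
\begin{enumerate}
\item The operad $\s{Q}$ is $N_\infty$ if and only if $\cD$ is contractible and $\cD_{K,H}$ is contractible for every proper transfer $K\to H$.
\item If $\cD$ is contractible, then $\s{Q}$ is $\Sigma$-free, its transfer system is $\to$, and
\[
\s{Q}(H/K_1\sqcup\dots\sqcup H/K_n)^H\simeq\cC(K_1,H)\times\dots\times\cC(K_n,H).
\]
Here $\cC$ is the homotopy colimit of the posets $(\Sub(G),\to_{\s{O}_d})$, given explicitly in Definition \ref{def:C}.
\item If $\s{Q}$ is the homotopy pushout of $\s{O}\leftarrow\s{R}\to\s{P}$, then $\cC(K,H)$ is equivalent to a finite set with
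\[
(\mu_{\s{O}}+\mu_{\s{P}}-\mu_{\s{R}})^{-1}(K,H)
\]
elements. This pushout is $N_\infty$ if and only if, for all proper transfers $J\to_{\s{O}}H$ and $J'\to_{\s{P}}H$, there is a proper transfer $J''\to_{\s{R}}H$ with $J\cap J'\subset J''$.
\end{enumerate}
\end{thmA}

For example, the $n$ successive norms of a $C_{p^n}$-commutative algebra can be chosen independently of each other (Example \ref{ex:cyclic}). For diagrams other than pushouts, spheres of every dimension occur as fixed-point spaces (Example \ref{ex:sphere}).

We turn to a homomorphism $f:G\to G'$. Let $\mathbb{L}\ind_f$ be derived induction of operads under a fixed $E_\infty$ operad, the topological counterpart of Rubin's marked induction. It need not preserve $\Sigma$-freeness, and so an induced operad $\s{Q}$ has two natural transfer systems. One is $\to_{\s{Q}}$. To define the other, suppose that $\psi:\Lambda\to G'$ is any homomorphism and $K\subset\Lambda$. A point of $\s{Q}(\Lambda/K)^\Lambda$ gives a map $X^{\psi K}\to X^{\psi\Lambda}$ for every $\s{Q}$-space $X$. Let $\rightsquigarrow_{\s{Q}}$ be the transfer system generated by the pairs $(\psi K,\psi\Lambda)$ that arise in this way. The two systems agree for $\Sigma$-free operads. Lastly, let $f_!(\to)$ be the transfer system generated by the pairs $(fK,fH)$ with $K\to H$ and $H\cap\ker f\subset K$.

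\begin{thmB}
Let $f:G\to G'$ be any homomorphism, let $\s{O}$ be an $N_\infty$ $G$-operad, and let $\s{Q}=\mathbb{L}\ind_f\s{O}$.
\begin{enumerate}
\item We have ${\rightsquigarrow_{\s{Q}}}=f_L(\to_{\s{O}})$ and ${\to_{\s{Q}}}=f_!(\to_{\s{O}})$.
\item Every fixed-point space of $\s{Q}$ is equivalent to a product of mapping spaces in an explicit simplicial category, built from $f$ and $\to_{\s{O}}$ (Theorem \ref{thm:ind}).
\item The operad $\s{Q}$ is $N_\infty$ if and only if $\s{O}$ has no proper transfer between subgroups of $\ker f$, and the finite category $\cJ_{K,H}$ of Definition \ref{def:JKH} is contractible for every proper transfer $(K,H)$ in $f_!(\to_{\s{O}})$.
\item If $f$ is the inclusion of a subgroup, then all fixed-point spaces of $\s{Q}$ are equivalent to finite sets. In this case $\s{Q}$ is $N_\infty$ if and only if there is no $x\in G'\setminus G$ conjugating the target of a proper transfer of $\s{O}$ to the target of a proper transfer of $\s{O}$.
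\end{enumerate}
\end{thmB}

Part (1) also holds for Rubin's discrete operads (Corollary \ref{cor:discrete}), where it specializes to \cite[Theorem B(3)]{Rub} for injective $f$. In contrast, the freeness hypothesis in his theorem on tensor products cannot be dropped even from one factor (Example \ref{ex:tensor}).

The proofs have two main steps. We refine the transfer system of an operad to a simplicial category, which is compatible with cell attachments. We then show that the operations indexed by orbits determine all the others. The second step is suggested by Stewart's theorem \cite{St} that Wirthm\"uller isomorphisms characterize a smashing localization of $G$-$\infty$-operads, but we prove it directly for strict operads.

\subsection*{Organization}
Section \ref{sec:prelim} fixes conventions and introduces transfer categories. In \S\ref{sec:alg} we compute homotopy colimits of transfer systems. We prove Theorem A in \S\ref{sec:colim} and Theorem B in \S\ref{sec:ind}. Two technical reductions are proved in Appendix \ref{app}.

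\section{Simplicial $N_\infty$ operads}\label{sec:prelim}

We describe the homotopy theory in which our colimits are formed, state the two reductions, and define the transfer category of an operad.

\subsection{Conventions}
Spaces are simplicial sets unless we say otherwise. The results pass to topological operads through the singular complex and geometric realization. Operads are symmetric and one-colored, may have constants, and are indexed by finite sets. Given a $G$-operad $\s{O}$, a homomorphism $\psi:\Lambda\to G$ and a finite $\Lambda$-set $T$, the group $\Lambda$ acts diagonally on $\s{O}(T)$. The fixed points of any subgroup of $G\times\Sigma_n$ on $\s{O}(n)$ have the form $\s{O}(T)^\Lambda$.

An \emph{$N_\infty$ operad} is a $\Sigma$-free $G$-operad such that each $\s{O}(T)^\Lambda$ is empty or contractible and each $\s{O}(n)^G$ is nonempty. For $K\subset H\subset G$, we write $K\to_{\s{O}}H$ if $\s{O}(H/K)^H\neq\varnothing$. If $\s{O}$ has a $G$-fixed constant, this is a \emph{transfer system}: a conjugation-invariant partial order that refines inclusion and is \emph{closed under restriction}, meaning that $K\to H$ and $J\subset H$ imply $K\cap J\to J$.

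By \cite[Theorem I]{BP}, any choice of subgroups of the groups $G\times\Sigma_n$ determines a model structure on $G$-operads, whose weak equivalences and fibrations are detected on the fixed points of those subgroups. We choose all subgroups. Then every $\res_f$ preserves weak equivalences and fibrations, so its left adjoint $\ind_f$ is left Quillen. Homotopy colimits of $\Sigma$-free operads are the same as in the usual graph model structure. Indeed, a graph-cofibrant replacement of a $\Sigma$-free diagram is $\Sigma$-free, and so is also a cofibrant replacement in our sense.

Let $F$ be the free operad functor. To \emph{attach} a monomorphism $A\to B$ of $G$-symmetric sequences is to take a pushout along $FA\to FB$. A \emph{cell operad} is built from the initial operad by a transfinite sequence of attachments. A \emph{cell diagram} on $\cD$ is built by attaching maps $\cD(d,-)\times(A\to B)$. Every diagram is weakly equivalent to a cell diagram, whose terms and colimit are cell operads, and this colimit is the homotopy colimit.

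We use the same language for simplicial categories with a fixed object set, with graphs in place of symmetric sequences. These form a model category whose weak equivalences are detected on mapping spaces, and in which coproducts preserve all weak equivalences \cite[\S2, \S7]{DK}. By \emph{cell induction} we mean repeated use of the gluing lemma for cofibrant objects, with passage to colimits at limit stages.

\begin{defn}
Fix a nonequivariant cell $E_\infty$ operad $\s{E}$, on which all groups act trivially. If $\s{O}$ is a fibrant $N_\infty$ $G$-operad, then the space of maps $\s{E}\to\s{O}$ is contractible, since each $\s{O}(n)^G$ is. Replacing $\s{O}$ by an equivalent operad, we may assume it is built from $\s{E}$ by attachments. For $f:G\to G'$, put
\[
\mathbb{L}\ind_f\s{O}=\s{E}\sqcup_{\ind_f\s{E}}\ind_f\s{O}.
\]
This is the derived left adjoint of $\res_f$ on operads under $\s{E}$.
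\end{defn}

\subsection{Two reductions}
An operad or symmetric sequence is \emph{positive} if it is empty in arity $0$. Write $\s{O}_{>0}$ for the positive part of $\s{O}$. The first reduction removes constants.

\begin{lem}\label{lem:const}
There is a colimit-preserving functor $\s{O}\mapsto\ol{\s{O}}$ from operads to positive operads, with a natural map $\s{O}_{>0}\to\ol{\s{O}}$, such that:
\begin{enumerate}
\item $\ol{FA}\cong F\ol{A}$ naturally in $A$, where $\ol{A}(m)=\coprod_{k\geq0}A(m+k)/\Sigma_k$ for $m>0$;
\item if $\s{O}$ is a cell $G$-operad and $\s{O}(0)$ is equivariantly contractible, then $\s{O}_{>0}\to\ol{\s{O}}$ is a weak equivalence.
\end{enumerate}
\end{lem}

In particular, this functor preserves cell structures and commutes with induction and restriction. The second reduction is to orbits.

\begin{prop}\label{prop:add}
Let $\s{Q}$ be a homotopy colimit of $N_\infty$ operads over a contractible category, or let $\s{Q}=\mathbb{L}\ind_f\s{O}$ for an $N_\infty$ operad $\s{O}$. Then $\s{Q}(0)$ is equivariantly contractible. If $\s{Q}(1)$ is also equivariantly contractible, then substituting a fixed constant gives weak equivalences
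\[
\s{Q}(S\sqcup T)^\Lambda\longrightarrow\s{Q}(S)^\Lambda\times\s{Q}(T)^\Lambda
\]
for every group $\Lambda$ mapping to the ambient group and all finite $\Lambda$-sets $S$ and $T$.
\end{prop}

\subsection{Transfer categories}

\begin{defn}
For a positive $G$-symmetric sequence $A$, let $\cT A$ be the graph on $\Sub(G)$ with $\cT A(K,H)=A(H/K)^H$ for $K\subset H$, and with no other edges. For a positive $G$-operad $\s{P}$, the \emph{transfer category} is the graph $\cT\s{P}$ with the following composition. Given $a\in\s{P}(H/J)^H$ and $b\in\s{P}(J/K)^J$, the translate $hb\in\s{P}(hJ/K)$ depends only on $hJ$, and we substitute it into the input $hJ$ of $a$.
\end{defn}

The next lemma uses the description of fixed operations by equivariant trees, for which see \cite{BP}.

\begin{lem}\label{lem:cells}
Suppose $\s{P}'$ is obtained from a positive cell $G$-operad $\s{P}$ by attaching a monomorphism $A\to B$ of positive sequences. Then $\cT\s{P}'$ is obtained from $\cT\s{P}$ by attaching $\cT A\to\cT B$. For a normal subgroup $N$, the $G/N$-operad $(\s{P}')^N$ is obtained from $\s{P}^N$ by attaching $A^N\to B^N$.
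\end{lem}

\begin{proof}
In simplicial degree $q$, we have $\s{P}_q=FC$ and $\s{P}'_q=F(C\sqcup(B_q\setminus A_q))$ for some positive sequence $C$ of $G$-sets. It is therefore enough to prove that the natural maps $F\cT C\to\cT FC$ and $F(C^N)\to(FC)^N$ are isomorphisms for all such $C$.

An element of $FC(T)$ is a rooted tree with leaf set $T$ and vertices labelled by $C$. Every edge lies below a leaf, so the tree has no nontrivial automorphism fixing its leaves. This gives the second isomorphism.

If an element of $FC(H/K)$ is $H$-fixed, then $H$ acts on its tree, and every edge is a translate of an edge on the path from the leaf $eK$ to the root. Let $K=K_0\subset\dots\subset K_r=H$ be the stabilizers of the edges on this path. The $i$th vertex of the path has stabilizer $K_i$ and input set $K_i/K_{i-1}$, so its label lies in $C(K_i/K_{i-1})^{K_i}$. Conversely, such a chain and such labels determine a unique fixed element. These data are precisely the morphisms of $F\cT C$.
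\end{proof}

Both constructions also commute with filtered colimits, so they preserve cell objects.

\section{Algebraic homotopy colimits}\label{sec:alg}

The join of transfer systems is their colimit in posets. In this section we compute their homotopy colimit in simplicial categories. We do not assume invariance under conjugation, because it fails for the relations that occur in induction.

\subsection{A model and a recursion}

\begin{defn}\label{def:C}
Let $D$ be a simplicial set. A \emph{family of transfer relations} over $D$ assigns to each simplex $\sigma$ a partial order $\to_\sigma$ on $\Sub(G)$ that refines inclusion and is closed under restriction, such that ${\to_\sigma}\subset{\to_{\theta^*\sigma}}$ for each simplicial operator $\theta$. Its \emph{homotopy colimit} is the simplicial category $\cC$ with
\[
\cC_k=\coprod_{\sigma\in D_k}(\Sub(G),\to_\sigma),
\]
the coproduct being taken in categories with object set $\Sub(G)$. Thus a $k$-simplex of $\cC(K,H)$ is a word
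\[
K=K_0\to_{\sigma_1}K_1\to_{\sigma_2}\cdots\to_{\sigma_r}K_r=H\qquad(r\geq0)
\]
of proper transfers, with labels $\sigma_i\in D_k$ and $\sigma_i\ne\sigma_{i+1}$. For a diagram $d\mapsto{\to_d}$ of transfer systems on $\cD$, we take $D=N\cD$ and assign $\to_{d_0}$ to the simplex $d_0\to\dots\to d_k$.
\end{defn}

Let $\to$ be the reflexive and transitive closure of the union of the relations $\to_\sigma$. It is closed under restriction, and $\cC(K,H)$ is nonempty exactly when $K\to H$. The space $\cC(H,H)$ is a point.

Fix $H$, and put $P_\sigma=\{J\subsetneq H\mid J\to_\sigma H\}$. Restriction and transitivity show that $P_\sigma$ is closed under intersections, and that $\to_\sigma$ agrees with inclusion on it. For a set-valued functor $V$ on $(\Sub(G),\to_\sigma)$, let
\[
\partial_\sigma V=\hocolim_{J\in P_\sigma}V(J),
\]
the nerve of the category of elements. It maps to $V(H)$. If $V$ is represented by $J$, then $\partial_\sigma V$ is contractible when $J\in P_\sigma$ and empty otherwise. Hence:
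\begin{itemize}
\item[$(*)$] If $V$ is a coproduct of functors represented by subgroups $J_\alpha$, then $\partial_\sigma V\to V(H)$ is a weak equivalence onto the part of $V(H)$ coming from the summands with $J_\alpha\neq H$.
\end{itemize}

\begin{lem}\label{lem:rec}
Let $K\subsetneq H$, let $W$ be a simplicial functor from $\cC$ to discrete spaces, and let $\cC(K,-)\to W$ be a natural map that is a weak equivalence at every $J\subsetneq H$. Then $\cC(K,H)$ is weakly equivalent, over $W(H)$, to the diagonal of
\[
[k]\longmapsto\coprod_{\sigma\in D_k}\partial_\sigma W.
\]
\end{lem}

\begin{proof}
For $\sigma\in D_k$, the restriction of $\cC_k(K,-)$ to $\to_\sigma$ is a coproduct of representables, indexed by the words starting at $K$ that do not end with the label $\sigma$. By $(*)$, the space $\partial_\sigma\cC_k(K,-)$ is equivalent to the set of words from $K$ to $H$ that do end with $\sigma$. Since $K\neq H$, every word has a last label. So $\cC(K,H)$ is equivalent to the diagonal of $[k]\mapsto\coprod_{\sigma\in D_k}\partial_\sigma\cC_k(K,-)$.

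The $(k,l)$-simplices of this bisimplicial set are
\[
\coprod_{J_0\subset\dots\subset J_l\subsetneq H}D(J_\bullet)_k\times\cC_k(K,J_0),
\]
where $D(J_\bullet)\subset D$ is the subcomplex of those $\sigma$ with all $J_i\in P_\sigma$. Replacing $\cC(K,J_0)$ by $W(J_0)$ gives a map of bisimplicial sets that is a weak equivalence for each fixed $l$, and therefore on diagonals.
\end{proof}

Let $D_{K,H}\subset D$ be the subcomplex of those $\sigma$ for which some member of $P_\sigma$ contains $K$.

\begin{prop}\label{prop:crit}
If $K\to H$ is proper and $\cC(K,J)$ is empty or contractible for every $J\subsetneq H$, then $\cC(K,H)\simeq D_{K,H}$. Consequently, all mapping spaces of $\cC$ are empty or contractible if and only if $D_{K,H}$ is contractible for every proper $K\to H$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:rec}, taking $W(J)$ to be a point if $K\to J$ and empty otherwise. For $J\subset H$, restriction shows that $K\to J$ is equivalent to $K\subset J$. Thus $\partial_\sigma W$ is the nerve of $\{J\in P_\sigma\mid K\subset J\}$. This poset has a least element when $\sigma\in D_{K,H}$, and is empty otherwise. The first claim follows, and the second follows from it by induction on $|H|$.
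\end{proof}

\subsection{Pushouts}
For a pushout we can solve the recursion completely. We use the factorizations associated to a transfer system (cf.\ \cite{FOOQW}), together with van der Waerden's method for normal forms in amalgamated products.

\begin{prop}\label{prop:push}
Let $\cC$ be the homotopy colimit of a span of transfer systems ${\to_1}\supset{\to_0}\subset{\to_2}$, with M\"obius functions $\mu_1,\mu_0,\mu_2$. Then $\cC(K,H)$ is equivalent to a finite set of cardinality $(\mu_1+\mu_2-\mu_0)^{-1}(K,H)$.
\end{prop}

\begin{proof}
Call $K\subsetneq J$ \emph{primitive} if there is no proper transfer $J'\to_0J$ with $K\subset J'$. Every inclusion $K\subset H$ factors uniquely as $K\subset J\to_0H$, with the first inclusion primitive or an equality. Indeed, the least $J\supset K$ with $J\to_0H$ has this property by transitivity. If $J_1$ also has it, then $J\to_0J_1$ by restriction, so $J=J_1$. Moreover, if $K\to_xH$ for $x\in\{1,2\}$, then $K\to_xJ$ by restriction.

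Fix $K$. A \emph{stem} is a word $K=K_0\to_{x_1}\cdots\to_{x_r}K_r$, with $r\ge0$, whose steps are primitive and whose labels alternate between $1$ and $2$. Let $W(H)$ be the finite set of stems with $K_r\to_0H$. As a functor on $\to_0$, it is the coproduct of the representables at the ends of all stems. For $x\in\{1,2\}$, unique factorization identifies $W(H)$ with the set of stems not ending with the label $x$ and satisfying $K_r\to_xH$. This identification is natural for $\to_0$. It extends $W$ to a functor on $\to_x$, which is again a coproduct of representables. Thus $W$ is a functor on $\cC$, and the empty stem determines a map $\cC(K,-)\to W$.

We show by induction on $|H|$ that this map is a weak equivalence at $H$. This is clear unless $K\subsetneq H$. By $(*)$, the map $\partial_dW\to W(H)$ is an equivalence onto a subset $W_d$, for $d=0,1,2$. The set $W_0$ consists of the stems with $K_r\neq H$. The set $W_x$ consists of these together with the stems with $K_r=H$ and $x_r=x$. Hence $W_1\cap W_2=W_0$ and $W_1\cup W_2=W(H)$. Lemma \ref{lem:rec} identifies $\cC(K,H)$ with the homotopy pushout of $W_1\leftarrow W_0\to W_2$, which is $W(H)$.

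It remains to count. Let $\nu(K,H)=|W(H)|$. Let $b_0(K,J)$ count the stems from $K$ to $J$, and let $b_x(K,J)$ count those not ending with $x$. The three decompositions of $W$ give $\nu\mu_d=b_d$ by M\"obius inversion. A nonempty stem is counted by exactly one of $b_1$ and $b_2$, and the empty stem by both. So $\nu(\mu_1+\mu_2-\mu_0)=b_1+b_2-b_0$ is the identity matrix.
\end{proof}

\section{Operadic homotopy colimits}\label{sec:colim}

We now compare colimits of operads with the categories of \S\ref{sec:alg}, prove Theorem A, and give examples. Assume that $\s{O}_\bullet$ is a cell diagram of $N_\infty$ operads on $\cD$, with colimit $\s{Q}$. Let $\cC$ be the homotopy colimit of its transfer systems.

\subsection{The comparison with transfer systems}

\begin{prop}\label{prop:compare}
The simplicial categories $\cT\ol{\s{Q}}$ and $\cC$ are weakly equivalent.
\end{prop}

\begin{proof}
For a cell diagram $\s{P}_\bullet$ of positive operads, let $\cB(\s{P}_\bullet)$ be the diagonal of
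\[
[k]\longmapsto\coprod_{d_0\to\dots\to d_k}\cT\s{P}_{d_0}.
\]
There is a natural functor $\cB(\s{P}_\bullet)\to\cT(\colim\s{P}_\bullet)$. By Lemma \ref{lem:cells}, attaching $\cD(d,-)\times(A\to B)$ to $\s{P}_\bullet$ attaches $N(d/\cD)\times(\cT A\to\cT B)$ to its source and $\cT A\to\cT B$ to its target. Since $d/\cD$ is contractible, cell induction shows that this functor is a weak equivalence.

Take $\s{P}_\bullet=\ol{\s{O}}_\bullet$, whose colimit is $\ol{\s{Q}}$. By Lemma \ref{lem:const}, each $\cT\ol{\s{O}}_d$ maps by a weak equivalence to the poset $(\Sub(G),\to_{\s{O}_d})$. Coproducts and diagonals preserve weak equivalences, so $\cB(\ol{\s{O}}_\bullet)\to\cC$ is one as well.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose $\cD$ is contractible. In each simplicial degree, $\s{Q}$ is free on a $\Sigma$-free sequence of cells, and so it is $\Sigma$-free. By Proposition \ref{prop:add}, the space $\s{Q}(0)$ is equivariantly contractible. Lemma \ref{lem:const} and Proposition \ref{prop:compare} then give $\s{Q}(H/K)^H\simeq\cC(K,H)$. The case $K=H$ shows that $\s{Q}(1)$ is equivariantly contractible, so the product formula of Proposition \ref{prop:add} applies. This proves (2). Since $D_{K,H}=N\cD_{K,H}$, Proposition \ref{prop:crit} proves (1) for contractible $\cD$.

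To finish (1), let $\cD$ be arbitrary and suppose $\s{Q}$ is $N_\infty$. By Lemma \ref{lem:const}, the operad $\s{Q}_{>0}$ is the homotopy colimit of the operads $(\s{O}_d)_{>0}$. Replace each of these by the equivalent suboperad having only the identity in arity $1$. The resulting diagram has a cell approximation with all cells in arities at least $2$. Its arity $2$ part is a projectively cofibrant diagram of spaces, and passage to arity $2$ commutes with the colimit. Hence $\s{Q}(2)\simeq\hocolim_d\s{O}_d(2)\simeq N\cD$, and $\cD$ is contractible.

The count in (3) is Proposition \ref{prop:push}. For a span and a proper $K\to H$, the subcategory $\cD_{K,H}$ is nonempty and upward closed. It is therefore contractible unless it consists of just the two outer objects. The condition in (3) rules this out. Conversely, if the condition fails for $J$ and $J'$, then $J\cap J'\to H$ in the join, and $\cD_{J\cap J',H}$ consists of the two outer objects.
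\end{proof}

Part (3) also shows that a pushout is $N_\infty$ exactly when the M\"obius function of the join is $\mu_{\s{O}}+\mu_{\s{P}}-\mu_{\s{R}}$.

\subsection{Examples}

\begin{ex}\label{ex:cyclic}
By Theorem A(1), the homotopy coproduct of $N_\infty$ operads $\s{O}_1,\dots,\s{O}_n$ under $\s{E}$ is $N_\infty$ if and only if no subgroup is the target of proper transfers in two different $\s{O}_i$. For $G=C_{p^n}$, let $\s{O}_i$ have the single proper transfer $C_{p^{i-1}}\to C_{p^i}$. The coproduct is then the $N_\infty$ operad with all transfers. Now map into an endomorphism operad. We find that the space of $G$-commutative structures extending a given $E_\infty$ structure is the product, over $i$, of the spaces of $\s{O}_i$-structures extending it.
\end{ex}

\begin{ex}
For any $G$ and any $\s{O}_1,\dots,\s{O}_n$, consider the diagram of products $\prod_{i\in d}\s{O}_i$ and projections, indexed by the nonempty subsets $d\subset\{1,\dots,n\}$. Each $\cD_{K,H}$ is the face poset of a simplicial complex. Suppose that for each $H$, a single $\s{O}_i$ has all the transfers into $H$ that occur in any $\s{O}_j$. Then these complexes are cones whenever they are nonempty, so the homotopy colimit is $N_\infty$. In particular, every $N_\infty$ operad is glued in this way from the operads generated by its transfers into one subgroup at a time.
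\end{ex}

\begin{ex}\label{ex:sphere}
Let $G$ be cyclic of squarefree order with $n\geq2$ prime factors, and let $\cD$ be the poset of proper subsets of these primes. Let $\s{O}_d$ have the transfers whose index involves only primes in $d$. Then $\cD_{K,H}$ consists of the proper subsets that meet the set $\pi$ of prime divisors of $|H:K|$. If $\pi$ is nonempty and proper, the retraction $d\mapsto d\cap\pi$ shows that it is contractible. Proposition \ref{prop:crit} now gives $\s{Q}(G/1)^G\simeq N\cD_{1,G}\simeq S^{n-2}$.
\end{ex}

The last example concerns the Boardman--Vogt tensor product. By \cite[Theorem A(3)]{Rub}, it realizes the join when both discrete factors are retracts of free operads. One free factor is not enough.

\begin{ex}\label{ex:tensor}
Let $G=C_4=\langle g\rangle$ act on $\mathcal{U}=(\mathbb{R}\oplus\mathbb{C})^\infty$, trivially on $\mathbb{R}$ and through $g\mapsto i$ on $\mathbb{C}$. The only proper transfer of the linear isometries operad $\s{L}$ of $\mathcal{U}$ is $1\to C_2$, because $\mathcal{U}$ is complete over $C_2$ but omits the sign representation of $C_4$. Choose a linear isometry $m$ from $\mathcal{U}$ into the sum of the real axes of the copies of $\mathbb{C}$. Put $a(y,z)=my+({}^gm)z$ and $v=-g^2$. Then $a\in\s{L}(2)$, the element $v\in\s{L}(1)$ is a $G$-fixed involution, and ${}^ga(y,z)=a(vz,y)$.

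Let $\s{P}$ be any $G$-operad with an operation $b$ such that ${}^{g^2}b(y,z)=b(z,y)$. In $\s{L}\otimes\s{P}$, put
\[
q(x_0,x_1,x_2,x_3)=a\big(b(x_0,vx_2),{}^gb(x_1,vx_3)\big).
\]
Since $v$ interchanges with $b$, we get ${}^gq(x_0,x_1,x_2,x_3)=q(x_3,x_0,x_1,x_2)$. So $\s{L}\otimes\s{P}$ has the transfer $1\to C_4$. This is not in the join if $\s{P}$ is free on $b$, a fixed constant and a fixed product, nor if $\s{P}=\s{L}$. The calculation is valid with or without the topology on $\s{L}$.
\end{ex}

\section{Operadic induction}\label{sec:ind}

Fix $f:G\to G'$ and an $N_\infty$ operad $\s{O}$ built from $\s{E}$ by attachments, and let $\s{Q}=\mathbb{L}\ind_f\s{O}$. Induction involves a quotient by $\ker f$, which creates new fixed points. We resolve this quotient by a category of orbits, so that \S\ref{sec:alg} applies again.

\subsection{The fixed points of an induced operad}
Fix $\psi:\Lambda\to G'$, and let $\Lambda\times G$ act on $G'$ by $(\lambda,a)x=\psi(\lambda)xf(a)^{-1}$. We regard $\Lambda$ and $G$ as subgroups of the product. For $U\subset\Lambda\times G$ and $H\subset\Lambda$, put $U[H]=U\cap(H\times G)$.

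Let $\cJ^\psi$ be the following finite category. An object is a pair $(x,U)$, where $x\in G'$ and $U\subset\Lambda\times G$ is a subgroup fixing $x$. A morphism $(x,U)\to(x',U')$ is a coset $a(U'\cap G)$, with $a\in G$, such that $x'=xf(a)$ and $U\subset aU'a^{-1}$. Composition multiplies representatives.

If $\s{P}$ is a positive $G$-operad, then $\pr_\Lambda U\cong U/(U\cap G)$ acts on $\s{P}^{U\cap G}$. A morphism as above induces the $\pr_\Lambda U$-equivariant operad map $\s{P}^{U'\cap G}\to\s{P}^{U\cap G}$, $y\mapsto ay$. For a simplex $\sigma=((x_0,U_0)\to\dots\to(x_k,U_k))$, let $\cT_\sigma\s{P}$ be the transfer category of $\s{P}^{U_k\cap G}$ as a $\pr_\Lambda U_0$-operad, with the other subgroups of $\Lambda$ adjoined as isolated objects. Thus
\[
\cT_\sigma\s{P}(K,H)=\s{P}(H/K)^{U_k[H]}\qquad\text{for }K\subset H\subset\pr_\Lambda U_0,
\]
and simplicial operators induce functors $\cT_\sigma\s{P}\to\cT_{\theta^*\sigma}\s{P}$.

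Write $K\to_\sigma H$ if $\cT_\sigma\s{O}_{>0}(K,H)$ is nonempty. Substituting a $G$-fixed constant shows that these partial orders are closed under restriction. They form a family of transfer relations on $\Sub(\Lambda)$ over $N\cJ^\psi$, and we let $\cC^\psi$ be its homotopy colimit. The family depends on $\s{O}$ only through $\to_{\s{O}}$. Indeed, for $K\subset H\subset\pr_\Lambda U$ we have $H/K\cong U[H]/U[K]$, so $\Sigma$-freeness gives
\begin{equation}\label{eq:step}
\s{O}(H/K)^{U[H]}\ne\varnothing\iff
\begin{cases}U[H]\cap\Lambda\subset U[K],\text{ and}\\ \pr_GU[K]\to_{\s{O}}\pr_GU[H].\end{cases}
\end{equation}

\begin{lem}\label{lem:orbits}
Let $H\subset\Lambda$ and let $Y$ be an $H\times G$-set. Let $\cJ(Y)$ be the category of triples $(x,U,y)$ with $(x,U)\in\cJ^\psi$, $H\subset\pr_\Lambda U$ and $y\in Y^{U[H]}$, whose morphisms are those of $\cJ^\psi$ that satisfy $y=ay'$. Then $(x,U,y)\mapsto[x,y]$ defines a weak equivalence $N\cJ(Y)\to(G'\times_GY)^H$.
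\end{lem}

\begin{proof}
The class $[x,y]$ is $H$-fixed because $U[H]$ fixes $(x,y)$ and maps onto $H$. Consider the fiber over a fixed class $[x_0,y_0]$. The functor that replaces $U$ by $U[H]$ has a natural map to the identity, so it deforms the fiber onto the full subcategory where $\pr_\Lambda U=H$. Let $U_0$ be the stabilizer of $(x_0,y_0)$ in $H\times G$. It maps onto $H$, so $(x_0,U_0,y_0)$ lies in this subcategory.

This object is terminal there. For any other object $(x,U,y)$, the elements $a\in G$ with $(x,y)=a(x_0,y_0)$ form a single coset of $U_0\cap G$. Moreover $U\subset aU_0a^{-1}$, because $U$ fixes $(x,y)$.
\end{proof}

\begin{thm}\label{thm:ind}
For every $\psi:\Lambda\to G'$ and all subgroups $K_i\subset H\subset\Lambda$,
\[
\s{Q}(H/K_1\sqcup\dots\sqcup H/K_n)^H\simeq\cC^\psi(K_1,H)\times\dots\times\cC^\psi(K_n,H).
\]
If $f$ is an inclusion and $\psi=\id$, we may replace $\cC^\psi$ by the coproduct, over $xG\in G'/G$, of the conjugates of $\to_{\s{O}}$ by $x$, each extended to $\Sub(G')$ by isolated objects.
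\end{thm}

\begin{proof}
For a positive $G$-operad $\s{P}$ built from $\ol{\s{E}}$ by attachments, put $I\s{P}=\ol{\s{E}}\sqcup_{\ind_f\ol{\s{E}}}\ind_f\s{P}$, with unit $\eta:\s{P}\to\res_fI\s{P}$. Let $\cB(\s{P})$ be the diagonal of $[k]\mapsto\coprod_{\sigma\in N_k\cJ^\psi}\cT_\sigma\s{P}$. The operad maps
\[
\s{P}^{U\cap G}\longrightarrow\res_\psi I\s{P},\qquad y\longmapsto x\cdot\eta(y),
\]
are $\pr_\Lambda U$-equivariant and compatible with the morphisms of $\cJ^\psi$. They define a functor $\cB(\s{P})\to\cT(\res_\psi I\s{P})$, which we claim is a weak equivalence.

Suppose first that $\s{P}=\ol{\s{E}}$. This operad is $\Sigma$-free, has trivial action, and is contractible in arity $1$. So both sides are equivalent to the discrete category on $\Sub(\Lambda)$, and both are cofibrant by Lemma \ref{lem:cells}. By the same lemma, attaching $A\to B$ to $\s{P}$ attaches a monomorphism of graphs to each side. In each simplicial degree of $A$, the comparison on the $(K,H)$-entries of these graphs is the map of Lemma \ref{lem:orbits} for $Y=A(H/K)$, and similarly for $B$. The claim follows by cell induction.

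Take $\s{P}=\ol{\s{O}}$, so that $I\s{P}=\ol{\s{Q}}$. As in Proposition \ref{prop:compare}, the functor $\cB(\ol{\s{O}})\to\cC^\psi$ is a weak equivalence. Proposition \ref{prop:add} and Lemma \ref{lem:const} give $\s{Q}_{>0}\simeq\ol{\s{Q}}$, and hence the formula for $n=1$. In particular $\s{Q}(1)$ is equivariantly contractible, and Proposition \ref{prop:add} gives the formula in general.

If $f$ is an inclusion and $\psi=\id$, replace $\cJ^\psi$ by the discrete category of pairs $(x,U)$, where $x$ runs over coset representatives and $U$ is the whole stabilizer of $x$. The map of Lemma \ref{lem:orbits} is then a bijection, and the same proof applies.
\end{proof}

\subsection{Transfer systems and the $N_\infty$ condition}
Write $f_x(a)=xf(a)x^{-1}$. When $\psi=\id$, the stabilizer of $x$ is $\{(f_x(a),a)\mid a\in G\}$, so we may regard $U$ as a subgroup of $G$.

\begin{defn}\label{def:JKH}
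For $K\subset H\subset G'$, let $\cJ_{K,H}\subset\cJ^{\id}$ be the full subcategory of pairs $(x,U)$ such that $f_x(U)=H$ and there is a proper transfer $V\to_{\s{O}}U$ with $U\cap f_x^{-1}(K)\subset V$. Its morphisms $(x,U)\to(x',U')$ are the cosets $a(U'\cap\ker f)$ with $x'=xf(a)$ and $U\subset aU'a^{-1}$.
\end{defn}

\begin{proof}[Proof of Theorem B]
Part (2) is Theorem \ref{thm:ind}.

For (1), take $\psi=\id$. By \eqref{eq:step}, the proper relations $K\to_\sigma H$ are exactly the pairs $(f_xV,f_xU)$ with $V\to_{\s{O}}U$ proper and $U\cap\ker f\subset V$. They generate $\to_{\s{Q}}$, which is therefore $f_!(\to_{\s{O}})$.

Now let $\psi$ be arbitrary and suppose $\s{Q}(\Lambda/K)^\Lambda\neq\varnothing$. Then $K$ is joined to $\Lambda$ by a chain of relations of the form \eqref{eq:step}. For an object $(x,U)$ and $J\subset\pr_\Lambda U$, we have $\psi J=f_x(\pr_GU[J])$. So $\psi$ carries every step of the chain into $f_L(\to_{\s{O}})$, and ${\rightsquigarrow_{\s{Q}}}\subset f_L(\to_{\s{O}})$. Conversely, if $K\to_{\s{O}}H$, then the unit $\s{O}\to\res_f\s{Q}$ shows that $fK\rightsquigarrow_{\s{Q}}fH$, using $\psi=f|_H$.

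For (3), a proper transfer $K\to_{\s{O}}H$ inside $\ker f$ gives an element of $\s{Q}(H/K)$ fixed by a nontrivial permutation, so $\s{Q}$ is not $\Sigma$-free. Suppose there is no such transfer, and take $\psi$ trivial. Then $U\subset\Lambda\times\ker f$ for every object $(x,U)$. If \eqref{eq:step} holds, the transfer on its right lies inside $\ker f$ and has index $|H:K|$, so $K=H$. By Theorem \ref{thm:ind}, the space $\s{Q}(T)^\Lambda$ is empty unless $\Lambda$ acts trivially on $T$. Thus $\s{Q}$ is $\Sigma$-free.

In that case, $\s{Q}$ is $N_\infty$ exactly when all mapping spaces of $\cC^{\id}$ are empty or contractible, and we apply Proposition \ref{prop:crit}. The complex $D_{K,H}$ is the nerve of the full subcategory of pairs $(x,U)$ with $(x,U[H])\in\cJ_{K,H}$. The functor $U\mapsto U[H]$ deforms it onto $N\cJ_{K,H}$, which proves (3).

For (4), the last part of Theorem \ref{thm:ind} describes $\s{Q}$ by a family over the discrete set $D=G'/G$, whose mapping spaces are finite sets of words. By Proposition \ref{prop:crit}, the operad $\s{Q}$ is $N_\infty$ exactly when $D_{K,H}$ is a point for every proper $K\to H$. This holds if no $H$ is the target of proper transfers for two different cosets. If $J\to_{xG}H$ and $J'\to_{yG}H$ are proper and $xG\neq yG$, it fails for $K=J\cap J'$. Conjugating by $x^{-1}$ gives the stated condition.
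\end{proof}

\subsection{The discrete case}
Let $\mathbf{F}$ be the free operad on a fixed constant and a fixed binary product. A \emph{marked operad} in the sense of \cite[\S2.2]{Rub} is an operad in $G$-sets under $\mathbf{F}$. The cofibrant ones are the retracts of operads $\mathbf{F}\sqcup FA$ with $A$ $\Sigma$-free, and a map is a weak equivalence exactly when its source and target have the same transfer system. Write $\ind_f^+$ for induction of marked operads.

\begin{cor}\label{cor:discrete}
For every homomorphism $f$ and every cofibrant marked operad $\s{P}$,
\[
{\rightsquigarrow_{\ind^+_f\s{P}}}=f_L(\to_{\s{P}})\quad\text{and}\quad{\to_{\ind^+_f\s{P}}}=f_!(\to_{\s{P}}).
\]
Hence $\ind^+_f$ preserves weak equivalences between cofibrant objects, and has a total left derived functor.
\end{cor}

\begin{proof}
Both relations are unchanged by passing between operads that admit maps in both directions. So we may assume $\s{P}=\mathbf{F}\sqcup FA$. Choose $\s{O}$ as above with ${\to_{\s{O}}}={\to_{\s{P}}}$. Its operad of vertices is $\s{O}_0=\s{E}_0\sqcup FA'$ for a $\Sigma$-free sequence $A'$. Since $\s{O}_0$ and $\s{P}$ have fixed points for the same subgroups, there are equivariant maps $A\to\s{O}_0$ and $A'\to\s{P}$. Freeness also gives operad maps $\mathbf{F}\rightleftarrows\s{E}_0$. By adjunction, there are maps in both directions between $\ind_f^+\s{P}=\mathbf{F}\sqcup F(\ind_fA)$ and $\s{Q}_0=\s{E}_0\sqcup F(\ind_fA')$. Now apply Theorem B(1).
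\end{proof}

\begin{rem}
We also obtain an operadic meaning for the right adjoint $f_R^{-1}$ of $f_L$, which was lacking in \cite[\S5]{Rub} for noninjective $f$. Any map $\s{O}\to\res_f\s{P}$ forces $f_L(\to_{\s{O}})\subset{\rightsquigarrow_{\s{P}}}$, and equality holds for $\s{P}=\mathbb{L}\ind_f\s{O}$. Thus $f_R^{-1}(\to)$ is the largest transfer system of an $N_\infty$ operad that maps to $\res_f\s{P}$ for some $\s{P}$ with ${\rightsquigarrow_{\s{P}}}\subset{\to}$.
\end{rem}

\begin{ex}
Let $f:C_4\to C_2$ be the quotient, and let the proper transfers of $\s{O}$ be $1\to C_2$ and $1\to C_4$. Then $f_L(\to_{\s{O}})$ contains $1\to C_2$, while $f_!(\to_{\s{O}})$ is trivial. So the two relations in Theorem B(1) can differ, and the formula of \cite[Theorem B(3)]{Rub} does not extend verbatim.

Next, let $N$ be any finite group, let $f:C_p\times N\to C_p$ be the projection, and let $1\to C_p\times1$ be the only proper transfer of $\s{O}$. Then $\s{Q}$ is $\Sigma$-free, and $\cJ_{1,C_p}$ is a connected groupoid with automorphism group $N$. By Proposition \ref{prop:crit}, we have $\s{Q}(C_p/1)^{C_p}\simeq BN$. So injectivity is needed for the discreteness in Theorem B(4).
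\end{ex}

\appendix
\section{Constants and homotopy interchange}\label{app}

This appendix proves Lemma \ref{lem:const} and Proposition \ref{prop:add}. It does not use the results of \S\S\ref{sec:alg}--\ref{sec:ind}.

\subsection{Removing constants}
We use enveloping operads, for which see \cite{BM}. A related nonequivariant comparison, between all operads and those with a single constant, is proved in \cite{FTW}.

\begin{proof}[Proof of Lemma \ref{lem:const}]
For a symmetric sequence $A$ and a space $C$, define a positive sequence by
\[
A\langle C\rangle(m)=\coprod_{k\geq0}A(m+k)\times_{\Sigma_k}C^k\qquad(m>0).
\]
For an $\s{O}$-algebra $C$, let $\s{O}[C]$ be the positive part of the enveloping operad, whose algebras are the $\s{O}$-algebras under $C$. It is the reflexive coequalizer of $\s{O}\langle\s{O}\circ C\rangle\rightrightarrows\s{O}\langle C\rangle$, where $\s{O}\circ C$ is the free algebra. For the initial algebra, we have $\s{O}[\s{O}(0)]=\s{O}_{>0}$.

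Fix the space $C$, and regard $\s{O}[C]$ as a functor of operads acting on $C$. By the coequalizer formula, it preserves reflexive coequalizers. An element of $FA[C]$ is an $A$-labelled tree with some leaves labelled by $C$, modulo evaluation of those branches that have no unlabelled leaf. Evaluating the maximal such branches gives a unique representative, so $FA[C]\cong F(A\langle C\rangle)$. Our functor therefore preserves coproducts of free operads. Every operad is functorially a reflexive coequalizer of free ones, so it preserves all colimits. Put $\ol{\s{O}}=\s{O}[*]$. This proves (1).

For (2), we show that any equivariant weak equivalence $C\to C'$ of algebras over a cell $G$-operad $\s{O}$ induces a weak equivalence $\s{O}[C]\to\s{O}[C']$. The realization of $C\to C'$ is a $G$-homotopy equivalence, so that of $A\langle C\rangle(m)\to A\langle C'\rangle(m)$ is a $G\times\Sigma_m$-homotopy equivalence for every $A$. Attaching $A\to B$ to an operad attaches $A\langle C\rangle\to B\langle C\rangle$ to its value under $(-)[C]$, and likewise for $C'$. The claim follows by cell induction. Apply it to $\s{O}(0)\to*$.
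\end{proof}

\subsection{Interchange up to homotopy}
In an $N_\infty$ operad, a fixed operation $\phi$ interchanges with every other operation up to coherent homotopy. We encode these homotopies as a map of operads, so that they pass to colimits.

Let $\s{O}$ be a topological operad and let $\phi\in\s{O}(k)$. Right $\s{O}$-modules form a topological symmetric monoidal category under the product
\[
(M\boxtimes M')(T)=\coprod_{T=S\sqcup S'}M(S)\times M'(S'),
\]
and $\Hom(\s{O}^{\boxtimes T},M)\cong M(T)$. Put $X=\s{O}^{\boxtimes k}$ and $Y=\s{O}$. Both are $\s{O}$-algebras in this category: an operation $a\in\s{O}(n)$ gives $a_Y:Y^{\boxtimes n}\to Y$, and applying it in each factor gives $a_X:X^{\boxtimes n}\to X$. Let $M$ be the mapping cylinder of the module map $\phi:X\to Y$, with inclusions $i_0:X\to M$ and $i_1:Y\to M$ and retraction $\rho:M\to Y$.

Let $\cZ(\s{O})(n)$ be the space of pairs $(a,b)$, where $a\in\s{O}(n)$ and $b$ is a path in $\Hom(M^{\boxtimes n},M)$ such that
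\[
b_0\circ i_0^{\boxtimes n}=i_0\circ a_X\quad\text{and}\quad b_1\circ i_1^{\boxtimes n}=i_1\circ a_Y.
\]
This is a suboperad of $\s{O}\times\mathrm{End}(M)^{[0,1]}$. It is functorial in the pair $(\s{O},\phi)$, because extension of scalars is continuous and symmetric monoidal, and it preserves $X$, $Y$ and $M$. In particular, if $\s{O}$ is a $G$-operad and $\phi$ is $G$-fixed, then $\cZ(\s{O})$ is a $G$-operad, and $\cZ$ commutes with every $\res_f$.

\begin{lem}\label{lem:Z}
Let $\s{O}$ be a topological $G$-operad and let $\phi\in\s{O}(k)^G$.
\begin{enumerate}
\item If $\s{O}$ is $N_\infty$, then $\cZ(\s{O})\to\s{O}$ is an acyclic Serre fibration on all fixed points.
\item If $\cZ(\s{O})\to\s{O}$ has a section as a map of $G$-operads, then the maps $a\mapsto\phi(a,\dots,a)$ and $a\mapsto a(\phi,\dots,\phi)$ from $\s{O}(T)$ to $\s{O}(T\times\{1,\dots,k\})$ are $G\times\Sigma_T$-homotopic.
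\end{enumerate}
\end{lem}

\begin{proof}
The map $\cZ(\s{O})(n)\to\s{O}(n)$ is a pullback of the restriction
\[
r:\Hom(M^{\boxtimes n}\times[0,1],M)\longrightarrow\Hom(X^{\boxtimes n}\times\{0\}\sqcup Y^{\boxtimes n}\times\{1\},M).
\]
The module $M^{\boxtimes n}\times[0,1]$ has one cell $\s{O}^{\boxtimes S_c}\times c$ for each face $c$ of the cube $[0,1]^{n+1}$. Here $S_c$ is a disjoint union of $n$ sets, the $i$th having one element if the $i$th coordinate is identically $1$ on $c$, and $k$ elements otherwise. The group $\Sigma_n$ permutes these cells, and $r$ restricts to two of the vertices. Hence $r$ is a finite composite of pullbacks of maps $\prod_cM(S_c)^c\to\prod_cM(S_c)^{\partial c}$, where $c$ runs over an orbit of faces. Each $(c,\partial c)$ is an equivariant CW pair for its stabilizer, so $r$ is a Serre fibration on all fixed points.

Since $M$ deformation retracts to $Y$, the source and target of $r$ are $G\times\Sigma_n$-homotopy equivalent to $\s{O}(n)$ and $\s{O}(nk)\times\s{O}(n)$. If a subgroup has a fixed point in $\s{O}(n)$, then both of these fixed-point spaces are nonempty, and so contractible when $\s{O}$ is $N_\infty$. If it has none, it has none in $\cZ(\s{O})(n)$ either. This proves (1).

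Given $(a,b)$, the path $\rho\circ b_t\circ i_0^{\boxtimes n}$ starts at $\phi\circ a_X$. The cylinder homotopy $i_0\simeq i_1\circ\phi$ continues it to $\rho\circ b_1\circ(i_1\circ\phi)^{\boxtimes n}=a_Y\circ\phi^{\boxtimes n}$. This path depends continuously and equivariantly on $(a,b)$, which proves (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:add}]
The assertions are invariant under weak equivalence of $\s{Q}$. In the colimit case, we first arrange that $\cD$ has an initial object. Put $\s{O}'_d=\cosk_0(\s{E}_0\sqcup(\s{O}_d)_0)$, where the subscript $0$ denotes vertices. By \cite[Theorem A(2)]{Rub}, a coproduct of two $\Sigma$-free discrete operads with $G$-fixed operations in all arities has the same properties, and its indexing system is the join of theirs. So $\s{O}_d\to\s{O}'_d$ is a natural weak equivalence of $N_\infty$ operads. The maps $\s{E}\to\s{O}'_d$ extend the diagram over an adjoined initial object. Since $\cD$ is contractible, its inclusion is homotopy final, and the homotopy colimit is unchanged.

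Thus let $\s{O}_\bullet$ be a cell diagram on a category with an initial object. Choose a $G$-fixed vertex $\phi$ of arity $k$ in the initial term, and use its images everywhere. By Lemma \ref{lem:Z}(1), the unit $\s{O}_\bullet\to\Sing|\s{O}_\bullet|$ lifts to a map of diagrams $\s{O}_\bullet\to\Sing\cZ|\s{O}_\bullet|$. Passing to the colimit gives a lift $\s{Q}\to\Sing\cZ|\s{Q}|$ of the unit, and hence a section of $\cZ|\s{Q}|\to|\s{Q}|$.

In the induction case, choose $\phi\in\s{E}(k)$. Lift the unit of $\s{E}$ to $\Sing\cZ|\s{E}|$, and extend over the cofibration $\s{E}\to\s{O}$ to a lift $\s{O}\to\Sing\cZ|\s{O}|$. Composing gives a map $\s{O}\to\res_f\Sing\cZ|\s{Q}|$ under $\s{E}$. Its adjoint again yields a section of $\cZ|\s{Q}|\to|\s{Q}|$.

In both cases Lemma \ref{lem:Z}(2) applies to $|\s{Q}|$, and we now suppress realization. Take $\phi=u$ of arity $0$ and $T=\varnothing$. Then the identity of $\s{Q}(0)$ is equivariantly homotopic to the constant map at $u$.

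Suppose $\s{Q}(1)$ is equivariantly contractible, and take $\phi=p$ of arity $2$. Write $a|_S$ for the result of substituting $u$ into the inputs outside $S$. Consider
\[
r:\s{Q}(S\sqcup T)\rightleftarrows\s{Q}(S)\times\s{Q}(T):s,\qquad r(a)=(a|_S,a|_T),\quad s(a,b)=p(a,b).
\]
The map $rs$ composes $a$ and $b$ with the unary operations $p(\id,b|_\varnothing)$ and $p(a|_\varnothing,\id)$. Contracting $\s{Q}(1)$ to $\id$ gives $rs\simeq\id$.

The operation $sr(a)$ is the restriction of $p(a,a)$ to $S\times\{1\}\sqcup T\times\{2\}$. Lemma \ref{lem:Z}(2) deforms it to the same restriction of $a(p,\dots,p)$. This is $a$ with $p(\id,u)$ substituted into the inputs in $S$, and $p(u,\id)$ into those in $T$. Contracting $\s{Q}(1)$ again gives $sr\simeq\id$. All these homotopies commute with the ambient group and with $\Sigma_S\times\Sigma_T$, so they restrict to $\Lambda$-fixed points.
\end{proof}

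\end{document}
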